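# Sharp Bounds and Series Expansions for the Capacity of Noisy Deletion Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the binary deletion channel with deletion probability $d$ followed by a fixed binary-input symmetric channel, such as a binary symmetric channel (BSC) or an additive white Gaussian noise (AWGN) channel. We first derive an analytical lower bound on the capacity that strictly improves the deletion-substitution and deletion-AWGN bounds of Rahmati and Duman for all $0<d<1$ whenever noise is present. A matching converse shows that the new bound is exact through the term of order $d$ at every noise level. We then ask whether the capacity, apart from the term $d\log d$, has an asymptotic expansion in integer powers of $d$. For every $K$, we prove that an expansion to order $K$ exists when the noise is weak enough. In particular, the deletion-only channel has an expansion to all orders, which was previously known to order two. For strong noise the answer is negative: for a BSC with crossover probability between $1/4$ and $1/2$, or AWGN of variance at least $4$, there is no second-order expansion.

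**Index Terms:** Deletion channels, synchronization, channel capacity, achievable rates, asymptotic expansions.

## I. Introduction

A receiver that loses symbols usually also sees the remaining symbols through noise. In the model considered here, each input bit is deleted independently with probability $d$, and the survivors pass in order through a memoryless binary-input symmetric channel $W$ of capacity $C_W$. We write $C(d,W)$ for the capacity of the cascade and $W_0$ for the noiseless channel. With $h$ the binary entropy function, all our bounds are corrections to

$$R(d)=(1-d)C_W-h(d).$$

The corrections are positive because the deletion pattern cannot be fully recovered from the input and the output. Noise hides the pattern further. We determine exactly how much rate this returns when deletions are rare.

### A. Review of Existing Results

Dobrushin [2] proved the coding theorem for channels with synchronization errors, and Gallager [3] gave the first achievable rate. For the BSC and the AWGN channel, Rahmati and Duman [1, Lemmas 1 and 2] proved that for every $n$,

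$$C(d,W)\ge R(d)+V_n(d). \tag{1}$$

Here $nV_n(d)$ is the expected sum of $\log\binom{\ell}{j}$ over the runs of a uniform word of length $n$, where $\ell$ is the length of the run and $j$ is the number of deletions in it. This correction does not depend on the noise. The same is true of the comparison

$$C(d,W)\ge C(d,W_0)-(1-d)(\log 2-C_W) \tag{2}$$

for the BSC [1], [4]. Numerical and simulation-based bounds appear in [5], [6]. Aghajan and Duman [7] recently improved the deletion-substitution bounds, mainly at high deletion probabilities. Papailiopoulos [8] located $C(d,W_0)$ to within $0.01$ bit by a computer-assisted proof.

For small $d$, Kalai, Mitzenmacher and Sudan [9] found the leading correction to $C(d,W_0)$. Kanoria and Montanari [10] proved

$$C(d,W_0)=\log 2+d\log d+A_1d+A_2d^2+O(d^{3-\epsilon}) \tag{3}$$

with explicit constants, and suggested that further terms could be obtained. For the BSC with crossover probability $p$, Kazemi and Duman [11] showed that the capacity is $\log2-(1+o(1))(h(d)+h(p))$ as both $d$ and $p$ tend to zero. We know of no earlier determination of the term of order $d$ at a fixed positive noise level, or of any term beyond (3).

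### B. Contributions of the Paper

The constant $a(W)$ below is defined in (9). The parameter $\rho\in(0,1]$ measures the quality of $W$ and equals $(1-2p)^2$ for the BSC.

- **A stronger lower bound** (Theorem 1). We add to (1) an explicit term that is positive for every noisy $W$ and every $0<d<1$.
- **Its optimality to first order** (Theorem 2). For every $W$ there is $\gamma>0$ such that
$$C(d,W)=C_W+d\log d+\big(a(W)-1-C_W\big)d+O(d^{1+\gamma}).$$
- **Expansions to every order** (Theorem 3). For each $K$, an expansion with error $O(d^{K+1})$ holds when $\rho$ is close enough to one. Hence (3) continues to all orders.
- **Failure under strong noise** (Theorem 4). For the BSC and the AWGN channel with $\rho<1/4$, the remainder after the first-order term is at least $d^{1+\alpha}$ for some $\alpha<1$.

We do not treat the insertion channel of [1].

### C. Notation

Logarithms are natural. Inputs take the values $\pm1$, $x_s^t=(x_s,\dots,x_t)$, and $\|\cdot\|$ is the supremum norm unless stated otherwise.

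We replace each output of $W$ by the posterior mean of a uniform input, which is a sufficient statistic. Then $W(dy|x)=(1+xy)\,\omega(dy)$ for a symmetric probability measure $\omega$ on $[-1,1]$. We have $C_W=\int(1+y)\log(1+y)\,d\omega$, and we put

$$\rho=\int y^2\,d\omega,\qquad \lambda=\frac12+\frac12\int\sqrt{1-y^2}\,d\omega .$$

We assume $\rho>0$, so $\lambda<1$. Let $\xi^*=(1-y)/(1+y)$, where $y$ is the output for the input $+1$. For the BSC, $\xi^*$ equals $p/(1-p)$ with probability $1-p$ and $(1-p)/p$ otherwise. For AWGN of variance $\sigma^2$, $\xi^*=e^{-2Z/\sigma^2}$ with $Z\sim\mathcal N(1,\sigma^2)$.

For an input $X$ of length $n$, $D\in\{0,1\}^n$ marks the deletions, $Y$ is the output, and $N=|Y|$. Densities of words of length $k$ are taken with respect to $\omega^k$. As in [1], we work with $C(d,W)=\lim_n\frac1n\max I(X;Y)$.

Constants in $O(\cdot)$ depend only on $W$ and the order $K$, unless stated otherwise. Terms $o(n)$ are uniform in the input, with all other parameters fixed.

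### D. Organization of the Paper

Section II sets up the entropy identities. Section III proves the lower bound, and Section IV proves the three results on expansions. Section V gives numerical examples and Section VI concludes. Three technical proofs are in the appendices.

## II. Main Approach

For an input word $x$, define

$$\mathcal H(x)=H(D\mid Y,X=x),\qquad f(x)=H(D_1\mid Y,X=x).$$

Identity (4) below is the noisy form of a standard decomposition (see, e.g., [10]). Revealing an alignment point, as in part 2, is a device used in [12].

**Proposition 1.**

1. If $p$ is the density of $Y$, then
$$I(X;Y)=nR(d)+E\mathcal H(X)-E\log p(Y), \tag{4}$$
$$I(X;Y)\ge nR(d)+E\mathcal H(X)-\mathrm{KL}(P_XW^n\,\|\,\omega^n). \tag{5}$$
2. If $x$ has length $n\ge M$, then $\mathcal H(x)=\sum_{t=1}^nf(x_t^n)$ and $f(x_1^M)\le f(x)\le h(d)$.
3. If $x$ has length $M$, then $f(x)$ is a polynomial in $d$ that vanishes at $0$ and is bounded by $e^2$ for complex $|d|\le1/M$. Its linear coefficient $F(x)$ lies in $[0,M]$, and
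$$F(x)=G(x)-G(x_2^M),\qquad G(x)=\sum_jE_j\log\sum_i\frac{p_i(Y)}{p_j(Y)}. \tag{6}$$
Here $p_j$ and $E_j$ are the output density and the expectation when only position $j$ is deleted.

*Proof.* By Bayes' rule, $p(Y|x)=P(D)\,p(Y|x,D)/P(D|x,Y)$. The expected logarithms of the three terms on the right are $-nh(d)$, $n(1-d)C_W$ and $-\mathcal H(x)$. This gives (4).

A uniform input has output density $P(N=|y|)$. Hence $E\log p(Y)$ equals the divergence of $P_Y$ from that law, minus $H(N)$. We may apply the noise before the deletions, so data processing gives (5).

Given $D_1^{t-1}$, the output splits at a known point into independent parts. The chain rule therefore gives the formula for $\mathcal H$. Likewise $f(x_1^M)=H(D_1|Y,D_{M+1}^n,X=x)\le f(x)\le H(D_1)$.

Given the number of deletions, $D$ is uniform. Therefore
$$f(x)=\sum_{k\ge1}\binom Mk d^k(1-d)^{M-k}u_k,$$
where $u_k\in[0,\log2]$ does not depend on $d$. This is at most $(1+2|d|)^M$ in modulus. The same expansion shows that $G$ is the linear coefficient of $\mathcal H$, and part 2 gives (6). ∎

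By Cauchy's estimate, words of length $M$ satisfy

$$f(x)=dF(x)+O(M^2d^2)\qquad(Md\le 1/2). \tag{7}$$

Moving a deletion from $j$ to $i>j$ changes only the explanation of the outputs of $x_{j+1},\dots,x_i$. Thus, when $j$ is the true position,

$$p_i(Y)/p_j(Y)=\xi_j\xi_{j+1}\cdots\xi_{i-1}. \tag{8}$$

The factors are independent. We have $\xi_k=1$ if $x_k=x_{k+1}$, and $\xi_k$ is distributed as $\xi^*$ otherwise. The case $i<j$ is symmetric.

Our plan is to show that $f$ is almost a function of a short window. The optimality conditions for capacity can then be solved by inverting the channel, as in Muroga's method for square channel matrices [13]. Here the inverse is a deletion channel with a negative deletion probability.

## III. Lower Bounds on the Capacity of Noisy Deletion Channels

Put $z=(1-d)/2$. Let $\xi_1,\xi_2,\dots$ be i.i.d. steps of three types:

- a *repeat*, with probability $z$, has value $1$;
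- a *transition*, with probability $z$, is distributed as $\xi^*$;
- a *stop*, with probability $d$, has value $0$.

Let $U=\sum_{k\ge1}\xi_1\cdots\xi_k$, let $U'$ be an independent copy, and define

$$a_d(W)=E\log(1+U+U'),\qquad a(W)=a_0(W). \tag{9}$$

Also let

$$V(d)=\sum_{\ell\ge1}2^{-\ell-1}\sum_{j=0}^{\ell}\binom\ell jd^j(1-d)^{\ell-j}\log\binom\ell j .$$

**Theorem 1.** For every $W$ and $0<d<1$,

$$C(d,W)\ge R(d)+V(d)+d\,\big[a_d(W)-a_d(W_0)\big]. \tag{10}$$

Some comments are in order. The inner sum in $V$ equals $\ell h(d)-H(\mathrm{Bin}(\ell,d))$, which is superadditive in $\ell$. Cutting a word into blocks therefore lowers the sum over runs, so $V_n\le V$ for all $n$.

For $W_0$ we have $\xi^*=0$, and $a(W_0)=\sum_\ell2^{-\ell-1}\ell\log\ell$. For any other channel, $\xi^*>0$ with positive probability and the bracket in (10) is positive. Thus (10) strictly improves (1). The bracket also has an elementary lower bound.

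**Corollary 1.** Let $\eta,\eta'$ be independent, each equal to $0$ with probability $d/(1-z)$ and otherwise distributed as $\xi^*$. Then

$$C(d,W)\ge R(d)+V(d)+d\,E\log\Big(1+\frac{\eta+\eta'}{1-\log(1-z)}\Big). \tag{11}$$

The next proposition shows that (9) is finite and relates it to $F$.

**Proposition 2.** We have $a(W)<\infty$ and $0\le a(W)-a_d(W)=O(d)$. For uniform $X$,

$$a(W)-O(\lambda^{M/2})\le EF(X_1^M)\le a(W). \tag{12}$$

*Proof.* At $d=0$ we have $E\sqrt{\xi_1\cdots\xi_k}=\lambda^k$. Since $\log(1+t)\le\sqrt t$ and the square root is subadditive, $a(W)<\infty$. Moreover, removing the $k$th term of $U$ with probability $\pi_k$, independently of the values, costs at most $\sum_k\pi_k\lambda^k$. Introducing stops corresponds to $\pi_k\le kd$, which gives the second claim.

Let $g(i,j)$ be (9) at $d=0$, with $U$ and $U'$ truncated to $i$ and $j$ terms. It increases in both arguments, and $a(W)-g(i,j)=O(\lambda^i+\lambda^j)$. By (8),
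$$EG(X_1^M)=\sum_{i+j=M-1}g(i,j).$$

The sequence $EF(X_1^M)$ is nondecreasing by Proposition 1. Its averages $EG(X_1^M)/M$ are at most $a(W)$, which proves the upper bound.

For the lower bound, fix $i_0+j_0=M-1$ with $|i_0-j_0|\le1$. Match each pair with $i+j=M-2$ to $(i,j+1)$ if $i<i_0$, and to $(i+1,j)$ otherwise. Only $(i_0,j_0)$ is unmatched, so (6) gives $EF(X_1^M)\ge g(i_0,j_0)$. ∎

***Proof of Theorem 1.*** Take $X$ uniform. By (5), it suffices to bound $H(D|X,Y)$ from below. Let $t_1<t_2<\cdots$ be the deleted positions, whose number is determined by $Y$. Let $s_k$ be the index of the run containing $t_k$. Then

$$H(D|X,Y)=H(D|X,Y,s)+H(s|X,Y).$$

The pair $(X,s)$ determines the surviving word. Given this pair, $D$ is uniform over the admissible patterns and independent of $Y$. Runs of length $\ell$ have density $2^{-\ell-1}$, so the first term is $nV(d)+o(n)$.

For the second term we condition on all other deletions, in the spirit of erasure entropy [14]:

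$$H(s|X,Y)\ge\sum_k\Big[H(t_k|X,Y,t_{\ne k})-H(t_k|X,Y,t_{\ne k},s_k)\Big].$$

Given $t_{\ne k}$, the position $t_k$ is a priori uniform between its neighbors. Its conditional entropy is therefore the expected logarithm of the sum of the likelihood ratios (8) over that interval.

Now sum over positions instead of over $k$. Each position is deleted with probability $d$. Moving away from it in either direction, each step independently meets another deletion, a repeated bit or a changed bit, with probabilities $d,z,z$. So the first entropies sum to $nd\,a_d(W)+o(n)$.

When $s_k$ is also known, only positions in the same run remain. This replaces $\xi^*$ by $0$, so the second entropies sum to $nd\,a_d(W_0)+o(n)$. ∎

***Proof of Corollary 1.*** Let $\ell$ be the index of the first step that is not a repeat, $\eta$ its value, and $\ell_1$ the distance to the next such step. These are independent, and $\ell,\ell_1$ have the law $(1-z)z^{k-1}$, $k\ge1$. We have $U\ge\ell-1+\eta\ell_1$, while $U=\ell-1$ for $W_0$. The bracket in (10) is therefore at least

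$$E\log\Big(1+\frac{\eta\ell_1+\eta'\ell_1'}{\ell+\ell'-1}\Big).$$

The function $\log(1+\eta e^s+\eta'e^{s'})$ is convex and increasing in $(s,s')$. Also

$$E\log\frac{\ell_1}{\ell+\ell'-1}\ge-\log\big(1+E[\ell'-1]\,E[1/\ell]\big)=-\log\big(1-\log(1-z)\big).$$

Jensen's inequality gives (11). ∎

## IV. Capacity Expansions for Small Deletion Probabilities

### A. The First-Order Term

**Theorem 2.** For every $W$ there is $\gamma>0$ such that, as $d\to0$,

$$-O(d^2)\le C(d,W)-R(d)-a(W)\,d\le O(d^{1+\gamma}).$$

The converse covers all input distributions. It shows that for fixed noisy $W$, the bounds (1) and (2) fall short of capacity by at least $(a(W)-a(W_0))d-o(d)$, whereas (10) falls short by $o(d)$.

We first introduce some operators. For a bounded function $\psi$ of $m$ outputs, put

$$S\psi(y)=\sum_{j=1}^{|y|-m+1}\psi(y_j^{j+m-1}),\qquad \Pi(\psi)=\lim_k\frac1k\log\int e^{S\psi}\,d\omega^k.$$

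The logarithm is additive in $k$ up to $m\|\psi\|$, so it differs from $k\Pi(\psi)$ by a bounded amount. We use $S$ for functions of inputs in the same way.

Let $W\psi(x)$ be the expectation of $\psi$ when $x$ is sent through $W$ alone. For a function $\phi$ of $m$ signs, let $T\phi(y)$ be its expectation under independent signs with means $y_i$. Thus $T\phi$ is the multilinear extension of $\phi$. The operator $WT$ multiplies monomials of degree $k$ by $\rho^k$. Its inverse is $(WT)^{-1}\phi(x)=T\phi(x/\rho)$, of norm at most $\rho^{-m}$.

For an infinite word $x$, let $P_dg(x)$ be the expectation of $g$ on the surviving word, given that $x_1$ survives. Extending an input of length $n$ arbitrarily and summing over the position where a window starts, we get

$$E[S\psi(Y)\mid X=x]=(1-d)\sum_{t=1}^nP_dW\psi(x_t^\infty)+o(n). \tag{13}$$

Next, fix $K\ge1$ and a large integer $L$. Put

$$M=8(K+1)^2L+2K+1,\qquad c=\rho^4/512,\qquad \epsilon=(Md)^{K+1}+e^{-cL}.$$

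For $1\le r\le8(K+1)^2$ let $I_r=\{(r-1)L+1,\dots,rL\}$. For $y\in[-1,1]^M$ define

$$\Gamma(y)=\max_r\ \max_{0\le s<s'\le2K+1}\ \frac1L\sum_{i\in I_r}y_{i+s}\,y_{i+s'}.$$

An input is *regular at scale $L$* if $\Gamma(x_1^M)\le1/2$. Let $\chi$ be the indicator of the output event $\Gamma(y)>\rho^2/4$.

The proof of Theorem 2 needs two propositions. The first, proved in Appendix A, says that $f$ is local on regular inputs and that irregular inputs are visible at the output.

**Proposition 3.** If $x$ is regular and $|x|\ge M$, then $0\le f(x)-f(x_1^M)=O(\epsilon)$. If $x$ is irregular and $Md\le1/2$, then $(1-d)P_dW\chi(x)\ge1/4$. Moreover, $\int\chi\,d\omega^M=O(e^{-cL})$.

The second uses an auxiliary output distribution, as in [8], [15], with a small extra weight on the event detected by $\chi$.

**Proposition 4.** Let $d\le1/2$, and let $\psi$ be a function of $m\ge M$ outputs with $m(\|\psi\|+4h(d))\le1$. Suppose that $(1-d)P_dW\psi(x)\ge f(x_1^M)-\eta$ for every $x$. Then

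$$C(d,W)\le R(d)+(1-d)\Pi(\psi)+\eta+O(\epsilon).$$

*Proof.* Put $\psi'=\psi+4h(d)\chi$. Proposition 3 and $f\le h(d)$ give
$$(1-d)P_dW\psi'(x)\ge f(x_1^n)-\eta-O(\epsilon)$$
for all $x$ and all $n\ge M$. By (13) and Proposition 1, every input law satisfies

$$E\mathcal H(X)\le ES\psi'(Y)+n(\eta+O(\epsilon))+o(n).$$

Compare $p$ with the probability density $P(N=|y|)\,e^{S\psi'(y)}/\int e^{S\psi'}d\omega^{|y|}$. Nonnegativity of divergence and $H(N)=o(n)$ give

$$E\log p(Y)\ge ES\psi'(Y)-n(1-d)\Pi(\psi')-o(n).$$

Substitution in (4) proves the claim with $\Pi(\psi')$ in place of $\Pi(\psi)$.

For $0\le t\le4h(d)$, consider the law proportional to $e^{S(\psi+t\chi)}\omega^k$. A window of length $M$ meets fewer than $2m$ terms of the exponent, so its marginal density is at most $e^4$. Differentiating in $t$ gives
$$\Pi(\psi')-\Pi(\psi)\le4h(d)\,e^4\int\chi\,d\omega^M=O(\epsilon).$$
∎

***Proof of Theorem 2.*** Keeping only $j=1$ in $V$ gives $V(d)\ge d\,a(W_0)-O(d^2)$. The lower bound now follows from Theorem 1 and Proposition 2.

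For the converse take $K=1$ and use two scales,

$$L=\lceil2c^{-1}\log(1/d)\rceil,\qquad L'=\lceil\delta\log(1/d)\rceil.$$

Here $0<\delta\le1$ is fixed with $32\delta\log(1/\rho)\le1/4$. Let $M'$ and $\chi'$ belong to the scale $L'$. Then $\rho^{-M'}=O(d^{-1/4})$ and $\epsilon=O(M^2d^2)$. Put $d'=e^{-cL'/2}$, which is of order $d^{c\delta/2}$.

Suppose $x$ is regular at scale $L'$. Apply Proposition 3 at that scale to $x_1^M$, with deletion probability $d'$. Using (7) and dividing by $d'$, we obtain $F(x_1^M)\le F(x_1^{M'})+O(M^2d')$. For other $x$ we use $F\le M$. Hence, at deletion probability $d$,

$$f(x_1^M)\le dF(x_1^{M'})+dM\,\mathbf 1\{x\text{ irregular at scale }L'\}+O(M^2dd'). \tag{14}$$

Regard $F$ as a function of $M'$ signs and set

$$\psi=d\,T(WT)^{-1}F+4dM\chi'.$$

Since $0\le F\le M'$, we have $(1-d)P_dF\ge(1-d)^{M'}F\ge F-M'^2d$. By Proposition 3 and (14), the hypothesis of Proposition 4 holds with $\eta=O(M^2dd')$.

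Furthermore $\|\psi\|=O(Md^{3/4})$, and (12) gives $\int\psi\,d\omega^M\le d\,a(W)+O(Mdd'^2)$. Split $S\psi$ into $M$ sums of independent terms. Hölder's inequality and Hoeffding's lemma give

$$\Pi(\psi)\le\frac1M\log\int e^{M\psi}d\omega^M\le\int\psi\,d\omega^M+\frac M2\|\psi\|^2.$$

Proposition 4 now yields $C(d,W)\le R(d)+a(W)d+O(M^2dd'+M^3d^{3/2})$. Since $M=O(\log(1/d))$, any $\gamma<c\delta/2$ works. ∎

### B. Terms of Higher Order

**Theorem 3.** For every $K\ge1$ there is $\rho_K<1$ with the following property. For every $W$ with $\rho\ge\rho_K$ there are constants $A_1(W),\dots,A_K(W)$ such that

$$C(d,W)=C_W+d\log d+\sum_{k=1}^KA_k(W)\,d^k+O(d^{K+1}).$$

In particular, the deletion-only channel has such an expansion for every $K$.

The case $K=2$ already improves the error in (3) to $O(d^3)$, and it extends (3) to weak substitution or Gaussian noise. The proof obtains each coefficient as the limit of an exponentially convergent sequence of finite-window expressions.

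We again need two propositions. The first is a one-dimensional case of the standard cluster expansion [16]. Appendix B contains a proof.

**Proposition 5.** Let $X_1,\dots,X_n$ be independent signs with means $y_1,\dots,y_n$. Let $\phi$ be a complex function of $m$ signs, and put $Z_t=E\exp S\phi(X_t^n)$.

1. If $\|\phi\|\le1/(16m)$, then $|Z_t/Z_{t+1}-1|\le1/(2m)$ for all $t$.
2. Let $\phi=\sum_{k\ge1}z^k\phi_k$ be a polynomial in $z$. For $t\le n-km+1$, the coefficient of $z^k$ in $\log(Z_t/Z_{t+1})$ is $(T\phi_k+r_k)(y_t,y_{t+1},\dots)$. The function $r_k$ is determined by $\phi_1,\dots,\phi_{k-1}$. If these depend on the first $m'$ coordinates, then $r_k$ depends on the first $km'$.

The second says that deletions can be undone exactly for a nearly uniform Markov chain.

**Proposition 6.** Let $\nu$ be a stationary Markov law of order $m$ on signs, with all transition probabilities in $[\frac{1-\varepsilon}2,\frac{1+\varepsilon}2]$. If $m(\varepsilon+3d)\le1/20$, there is an input law $\mu$ whose surviving word has law $\nu$.

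*Proof.* Write $\nu(x_1^n)=\pi A_{x_1}\cdots A_{x_n}\mathbf1$. Here $\pi$ is the stationary row vector on $\{\pm1\}^m$, and $A_x$ contains the transitions that append $x$. Let $A=A_++A_-$ and $\delta=d/(1-d)$. Define

$$B_x=(1+\delta)(I+\delta A)^{-1}A_x,\qquad \mu(x_1^n)=\pi B_{x_1}\cdots B_{x_n}\mathbf1.$$

The matrix $B=B_++B_-$ satisfies $B\mathbf1=\mathbf1$, so these marginals are consistent. We must show that they are nonnegative.

Use the $\ell^1$ norm on row vectors and the induced matrix norm. Let $E_x$ be the deterministic shift that appends $x$. We have $\|2A_x-E_x\|\le\varepsilon$ and
$$\|(1+\delta)(I+\delta A)^{-1}-I\|\le \frac{2d}{1-2d}.$$
Hence $\|2B_x-E_x\|\le\varepsilon+3d$, and

$$\|2^mB_{x_1}\cdots B_{x_m}-E_{x_1}\cdots E_{x_m}\|\le1/10.$$

If $v\mathbf1=1$, then $vE_{x_1}\cdots E_{x_m}$ is a point mass. If also $\|v\|\le2$, then $2^mvB_{x_1}\cdots B_{x_m}$ has total mass at least $0.8$ and norm at most $1.2$. After normalization it again has norm at most $2$. By induction, $\mu$ is positive on words whose length is a multiple of $m$, and by consistency on all words.

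Finally, sum over the deleted symbols preceding each survivor. This replaces $B_x$ by $(1-d)(I-dB)^{-1}B_x$. Since $I-dB=(I+\delta A)^{-1}$, the latter matrix is $A_x$. ∎

***Proof of Theorem 3.*** Fix $K$ and a large $L$. Let $\Lambda=(M\rho^{-M})^\kappa$, where $\kappa$ depends only on $K$ and will be enlarged finitely many times. Assume $\Lambda d\le1$, and put $\theta=(\Lambda d)^{K+1}$.

*Step 1: inverting the deletions.* On functions of $M$ coordinates,

$$P_wg(x)=(1-w)^{M-1}\sum_{j_2,\dots,j_M\ge0}w^{j_2+\dots+j_M}\,g(x_1,x_{2+j_2},x_{3+j_2+j_3},\dots).$$

This is analytic for $|w|<1$, with norm at most $(|1-w|/(1-|w|))^{M-1}$. Deleting twice gives $P_dP_w=P_{d+w-dw}$ for $0\le w<1$. By analyticity in $w$, the identity also holds at $w=-d/(1-d)$, where the right side is the identity operator.

Let $f_z$ be the polynomial $f(x_1^M)$ evaluated at deletion probability $z$, and expand

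$$\frac1{1-z}\,P_{-z/(1-z)}f_z=\sum_{k\ge1}z^kg_k.$$

The left side is bounded by an absolute constant for $|z|\le1/(4M)$. Thus $\|g_k\|=O((4M)^k)$, and $g_k$ depends on the first $M+k$ coordinates. Since $P_d$ is a contraction,

$$(1-d)P_d\sum_{k\le K}d^kg_k=f(x_1^M)+O(\theta). \tag{15}$$

*Step 2: inverting the noise.* With $r_k$ as in Proposition 5, define recursively for $k\le K$

$$\phi_k=(WT)^{-1}(g_k-Wr_k),\qquad \psi_k=T\phi_k+r_k.$$

Then $W\psi_k=g_k$. By induction, $\phi_k$ and $\psi_k$ depend on the first $k!(M+K)$ coordinates. Put $m=K!(M+K)$.

Suppose $\|\phi_j\|\le b^j$ for $j<k$, where $b\ge1$. Proposition 5 and Cauchy's estimate on $|z|=1/(32mb)$ give $\|r_k\|\le(32mb)^k$. Also $\|\phi_k\|\le\rho^{-m}(\|g_k\|+\|r_k\|)$. After $K$ steps, all these norms are at most $\Lambda$.

Set $\phi=\sum_{k\le K}d^k\phi_k$ and $\psi=\sum_{k\le K}d^k\psi_k$. After enlarging $\kappa$, the quantities $m^2\|\phi\|$, $m\|\psi\|$ and $mh(d)$ are below any prescribed constant. By (15),

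$$(1-d)P_dW\psi(x)=f(x_1^M)+O(\theta). \tag{16}$$

For $y\in[-1,1]^k$ let $Z(y)=E\exp S\phi(X_1^k)$, where the signs are independent with means $y_i$. Apply Cauchy's remainder estimate to each $\log(Z_t/Z_{t+1})$ and sum over $t$. After enlarging $\kappa$ again, we obtain for all $k\le n$

$$\log Z(y)=S\psi(y)+O(n\theta)+o(n). \tag{17}$$

Let $\pi_L(d)=\psi(0,\dots,0)$. This is a polynomial in $d$ of degree at most $K$, with no constant term.

*Step 3: the converse.* Since $\int Z\,d\omega^k=Z(0)$, (17) gives $\Pi(\psi)=\pi_L(d)+O(\theta)$. By (16) and Proposition 4,

$$C(d,W)\le R(d)+(1-d)\pi_L(d)+O(\theta+e^{-cL}).$$

*Step 4: achievability.* Consider the transfer matrix on $\{\pm1\}^m$ that gives weight $\frac12e^{\phi(s)}$ to each of the two shifts of the state $s$. The entries of its $m$th power lie in $2^{-m}[e^{-m\|\phi\|},e^{m\|\phi\|}]$. Hence the entries of its Perron eigenvector have ratios at most $e^{2m\|\phi\|}$.

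Normalizing by this eigenvector and its eigenvalue gives a stationary Markov law $\nu$ with transition probabilities $\frac12+O(m\|\phi\|)$. Moreover, $2^k\nu(x_1^k)$ equals $e^{S\phi(x)}/Z(0)$ up to factors bounded independently of $k$.

Use the input $\mu$ given by Proposition 6. Then $Y$ is a prefix of the output of $W$ on a word with law $\nu$. Let $q_k$ be the density of the first $k$ symbols of that output. We have $p(y)\le q_{|y|}(y)$, and $q_k(y)$ equals $Z(y)/Z(0)$ up to bounded factors. By (17),

$$E\log p(Y)\le ES\psi(Y)-n(1-d)\pi_L(d)+O(n\theta)+o(n).$$

By (13), (16) and Proposition 1, $ES\psi(Y)\le E\mathcal H(X)+O(n\theta)+o(n)$. Substituting in (4) and combining with Step 3, we get

$$\Phi(d):=\frac{C(d,W)-R(d)}{1-d}=\pi_L(d)+O\big((\Lambda d)^{K+1}+e^{-cL}\big). \tag{18}$$

*Step 5: removing the window.* For $\rho\ge1/2$ we have $c\ge c_0=2^{-13}$. Put $d_L=e^{-c_0L/(K+1)}$. Since $M$ is linear in $L$, we can choose $\rho_K<1$ so that $\Lambda^{K+1}=O(d_L^{-1/2})$ whenever $\rho\ge\rho_K$. For large $L$, (18) then gives

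$$|\Phi(d)-\pi_L(d)|=O(d_L^{K+1/2})\qquad(0<d\le d_L).$$

Thus $\pi_{L+1}-\pi_L$ is a polynomial of degree at most $K$ that is $O(d_L^{K+1/2})$ on $(0,d_{L+1}]$. By Lagrange interpolation, its $k$th coefficient is $O(d_L^{K+1/2-k})$.

These bounds are geometrically summable. Hence $\pi_L$ converges to a polynomial $\pi$, and its $k$th coefficient is within $O(d_L^{K+1/2-k})$ of the limit. Choosing $L$ with $d_{L+1}<d\le d_L$ gives $\Phi(d)=\pi(d)+O(d^{K+1/2})$.

Apply this result with $K+1$ in place of $K$. Since $R(d)-d\log d$ is analytic at $0$, the theorem follows. ∎

### C. Strong Noise

It is natural to expect Theorem 3 to hold at every noise level. This is false already for $K=2$.

**Theorem 4.** Let $W$ be a BSC or an AWGN channel with $\rho<1/4$, and put

$$\alpha_*=\frac{\log2}{\log(1/(2\rho))}<1.$$

For every $\alpha>\alpha_*$ and all sufficiently small $d$,

$$C(d,W)\ge R(d)+a(W)\,d+d^{1+\alpha}.$$

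The hypothesis means $1/4<p<1/2$ for the BSC. It holds for AWGN with $\sigma^2\ge4$, because $\rho\le2C_W\le\log(1+\sigma^{-2})$. Since $\alpha_*\to0$ as $\rho\to0$, the exponent $\gamma$ in Theorem 2 cannot be chosen independently of the channel.

The gain comes from long parity constraints. They are almost invisible at the output, but they still make deletions harder to locate. For integers $\ell,m\ge1$ define

$$\varphi(x)=x_1x_2\cdots x_{2m+4}\ \mathbf1\{x_{1-\ell}=\dots=x_1\}\ \mathbf1\{x_{2m+4}=\dots=x_{2m+4+\ell}\}.$$

The following proposition is proved in Appendix C.

**Proposition 7.** Let $W$ be a noisy BSC or an AWGN channel, and let $0<r<1/4$. There are $\ell$ and $c_1>0$ such that, for all large $m$, all $M\ge4m+8$ and uniform $X$,

$$\Delta:=\sum_{t\in\mathbb Z}E\big[\varphi(X)F(X_t^{t+M-1})\big]\ge c_1r^m-O(M\lambda^{M/2}).$$

The implied constant depends only on $W$ and $r$.

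***Proof of Theorem 4.*** Fix $r\in(\rho,1/4)$. Let $M=\lceil\log^2(1/d)\rceil$, and let $m$ be the least integer with $\rho^{2m}\le\frac12c_1d\,r^m$. Then $m=O(\log(1/d))$, and $r^m$ is of order $d^{\alpha(r)}$, where

$$\alpha(r)=\frac{\log(1/r)}{\log(r/\rho^2)}<1.$$

Send independent frames of length $2M$. Each frame starts with a block of length $2m+4+2\ell\le M$ that has density $1+\varphi$ relative to the uniform law. The rest of the frame is uniform.

The output of $W$ on a block has density $1+T\varphi$, and $|T\varphi(y)|\le|y_2\cdots y_{2m+3}|$. So the divergence in (5) is at most $\int(T\varphi)^2d\omega^{2m+4+2\ell}\le\rho^{2m}$ per frame.

A window of length $M$ meets at most one block. Proposition 1, (7) and (12) therefore give

$$C(d,W)\ge R(d)+a(W)d-O(M^2d^2)+\frac{d\Delta-\rho^{2m}}{2M}.$$

By Proposition 7, the last term is at least a constant times $d^{1+\alpha(r)}/M$. Since $\alpha(r)\to\alpha_*$ as $r\to1/4$, the theorem follows. ∎

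## V. Numerical Examples

For the BSC, the expectation in (11) is a finite sum. Table I adds this term to the values of (1) reported in [1] for $n=1000$. It also evaluates (2) with the certified lower bounds on $C(d,W_0)$ from [8].

**Table I.** Lower bounds for the deletion-substitution channel, in bits, accurate to about $10^{-4}$.

| $d$ | $p$ | Bound (1) | Bound (2) with [8] | New bound (11) |
|---|---|---|---|---|
| 0.01 | 0.01 | 0.8419 | 0.8421 | **0.8432** |
| 0.01 | 0.10 | 0.4576 | 0.4578 | **0.4641** |
| 0.05 | 0.01 | 0.6476 | 0.6531 | **0.6537** |
| 0.05 | 0.10 | 0.2789 | 0.2843 | **0.3094** |
| 0.10 | 0.01 | 0.4729 | **0.4939** | 0.4841 |
| 0.10 | 0.10 | 0.1236 | 0.1445 | **0.1800** |

The improvement is largest when the noise is substantial. With frequent deletions and weak noise, inputs with memory make (2) stronger. The table does not compare with [5]–[7], and we do not claim the best numerical bound at these points.

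## VI. Conclusions

We have given an analytical lower bound for noisy deletion channels and proved it exact through order $d$ at every noise level. The deletion-only capacity has an asymptotic expansion to all orders. Each finite order survives sufficiently weak noise, while strong noise destroys the second-order expansion.

We have not determined the exact noise threshold for any order $K\ge2$, or the true size of the remainder in Theorem 4. Whether the series for the deletion-only channel converges also remains open.

## Appendix A: Proof of Proposition 3

Put $k_0=2K+1$ and assume $L\ge k_0$.

*The test $\chi$.* Each sum defining $\Gamma$ involves at most $2L$ variables, and each variable changes it by at most $4$. By McDiarmid's inequality, a one-sided deviation of $\rho^2L/4$ from the mean has probability at most $e^{-2cL}$.

Under $\omega^M$ all means are zero, so $\int\chi\,d\omega^M=O(e^{-cL})$. If an irregular $x$ is sent through $W$, some mean exceeds $\rho^2L/2$. Hence
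$$(1-d)P_dW\chi(x)\ge(1-d)^M(1-e^{-2cL})\ge1/4$$
for large $L$.

*Locality.* Let $x$ be regular. Let $\sigma_i$ be the number of deletions before the $i$th survivor. Then $Y_i$ is a noisy copy of $x_{i+\sigma_i}$, and $\sigma_i$ is nondecreasing.

Except with probability $(Md)^{2K+2}$, there are at most $k_0$ deletions in $[1,M]$. Fix such a pattern. All the blocks $I_r$ then exist in the output, and $\sigma_i\le k_0$ on them. Call a block *clean* if $\sigma$ is constant on it. At most $k_0$ blocks are not clean.

For each block, estimate the shift by maximizing $\sum_{i\in I_r}Y_ix_{i+s}$ over $0\le s\le k_0$. On a clean block, regularity shows that the mean score of the true shift exceeds every other mean score by at least $\rho L/2$. By Hoeffding's inequality, all clean blocks are estimated correctly except with probability $O(e^{-\rho^2L/32})=O(e^{-2cL})$. Assume that they are.

Divide the $2(k_0+1)^2$ blocks into $k_0+1$ groups of $2(k_0+1)$ consecutive blocks. On some group $\sigma$ is constant, so all estimates in that group agree. Take the first group whose estimates agree. Let $\hat s$ be their value and $J$ the last index of the first half of the group.

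Each half contains a clean block. Monotonicity therefore gives $\sigma_J=\hat s$. When the procedure is undefined, set $(J,\hat s)=(1,0)$. Then $(J,\hat s)$ is a function of $Y$, we have $J+\hat s\le M$, and the event $\mathcal A=\{\sigma_J=\hat s\}$ fails with probability

$$\eta\le(Md)^{2K+2}+O(e^{-2cL}).$$

Given $Y$ and $\mathcal A$, the posterior of $D$ factors across the input position $J+\hat s$. So $D_1$ is conditionally independent of $D_{M+1}^n$, and

$$f(x)-f(x_1^M)=I(D_1;D_{M+1}^n\mid Y)\le h(\eta)+\eta\log2\le3\sqrt\eta=O(\epsilon).$$
∎

## Appendix B: Proof of Proposition 5

Let $v_j=\exp\phi(X_j^{j+m-1})-1$, so that $|v_j|\le1/(8m)$. Expand $\prod_{j\ge t}(1+v_j)$. In each term containing $v_t$, separate the maximal chain $t=t_1<\dots<t_k$ whose successive gaps are at most $m-1$. The chain is independent of the remaining factors. Hence

$$Z_t=Z_{t+1}+\sum_{k\ge1}\ \sum_{t_2,\dots,t_k}E[v_{t_1}\cdots v_{t_k}]\,Z_{t_k+m},$$

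where $Z_j=1$ for $j>n-m+1$.

We argue by backward induction on $t$. Since $t_k+m-(t+1)\le k(m-1)$, the induction hypothesis gives
$$|Z_{t_k+m}/Z_{t+1}|\le\Big(1-\frac1{2m}\Big)^{-k(m-1)}\le2^k.$$
There are at most $m^{k-1}$ chains of length $k$. Therefore

$$|Z_t/Z_{t+1}-1|\le\sum_{k\ge1}m^{k-1}(4m)^{-k}=\frac1{3m},$$

which proves part 1.

For part 2, expand $\log Z_t-\log Z_{t+1}$ in joint cumulants of the terms of $S\phi$. Only tuples whose leftmost window starts at $t$ remain. A cumulant vanishes unless its windows form a connected overlapping family. At order $z^k$, the first cumulant contributes $T\phi_k$. Every other cumulant involves at most $k$ windows and only $\phi_1,\dots,\phi_{k-1}$. ∎

## Appendix C: Proof of Proposition 7

We express the correlation as a moment of a positive operator. The use of a mirror-symmetric pattern for this purpose is the reflection positivity argument of statistical mechanics [17].

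*Step 1: a formula for $G$.* Let $\tau_k=x_kx_{k+1}$. For a word of length $n$ put $Q=\sum_jp_j/p_1$. By (8), $E_1Q=n$ and $E_1Q^2<\infty$. By (6),

$$G=E_1[Q\log Q]-\sum_j\mathrm{KL}(p_j\|p_1).$$

The last sum is affine in the $\tau_k$. For $Q\ge1$ we also have

$$Q\log Q=\int_{\mathbb R}\big(e^{-e^sQ}-1+Q(1-e^{-e^s})\big)e^{-s}\,ds,$$

with a nonnegative integrand.

Under a uniform input the $\tau_k$ are independent. The function $\varphi$ is the product of $\tau_1\tau_3\cdots\tau_{2m+3}$ and the indicators that the $\ell$ adjacent $\tau_k$ on each side equal $1$. It is therefore orthogonal to affine functions of $\tau$, and

$$E[\varphi G]=\int_{\mathbb R}E\big[\varphi\,E_1e^{-e^sQ}\big]e^{-s}\,ds. \tag{19}$$

This vanishes unless the word on which $G$ is evaluated contains all of $x_1,\dots,x_{2m+4}$.

Let $u(s)=e^{-s/2}$, let $\mathsf M$ be multiplication by $e^{-e^s}$, and define

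$$\mathsf Kg(s)=\int\sqrt{1-y^2}\;g\Big(s+\log\frac{1-y}{1+y}\Big)\,\omega(dy),$$
$$\mathsf A=\frac{I+\mathsf K}2,\qquad\mathsf J=\frac{I-\mathsf K}2,\qquad\mathsf B=\mathsf{MAM}.$$

On $L^2(\mathbb R)$, $\mathsf K$ is self-adjoint with norm at most $2\lambda-1$. So $\mathsf A,\mathsf J,\mathsf B$ are positive contractions and $\|\mathsf A\|\le\lambda$. Direct calculation gives $\mathsf Ku^{\pm1}=u^{\pm1}$ and $\mathsf Ku^{-3}=E[(\xi^*)^2]u^{-3}$.

The operator $u^{-1}\mathsf Ku$ is the transition operator of a random walk with steps $\log\xi^*$. Hence (8) gives

$$e^{-s}E_1e^{-e^sQ}=u(s)\,\big(\mathsf M\mathsf K^{e_1}\mathsf M\cdots\mathsf K^{e_{n-1}}\mathsf Mu\big)(s),\qquad e_k=\mathbf1\{\tau_k=-1\}.$$

Averaging $\mathsf K^{e_k}$ with the weights $1$, $\tau_k$ and $\mathbf1\{\tau_k=1\}$ gives $\mathsf A$, $\mathsf J$ and $I/2$, respectively.

Put $v_j=(\mathsf{MA})^j\mathsf Mu$. Let $u_j=\mathsf M^{j+1}u$ for $j\le\ell$, and $u_j=\mathsf M^\ell v_{j-\ell}$ for $j\ge\ell$. Then (19) becomes

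$$E\big[\varphi\,G(X_{1-i}^{2m+4+j})\big]=4^{-\ell}\big\langle\mathsf Ju_i,\ \mathsf B(\mathsf{JB})^m\,\mathsf Ju_j\big\rangle. \tag{20}$$

We justify moving operators to the left side of this pairing, since $u\notin L^2$. Taylor's formula and the two moments of $Q$ show that $u_j-u+(j+1)u^{-1}$ is bounded by a multiple of $u^{-3}$. Since $\mathsf Ju^{\pm1}=0$, the function $|\mathsf Ju_j|$ is bounded by a multiple of $\min(u,u^{-3})$. All our operators preserve such a bound, and $u\min(u,u^{-3})$ is integrable. Fubini's theorem therefore applies.

*Step 2: summing over windows.* We have $(\mathsf M-I)u\in L^2$ and $v_{j+1}-v_j=(\mathsf{MA})^{j+1}(\mathsf M-I)u$. Thus $v_j-u$ converges in $L^2$ to a limit $v_\infty-u$ at rate $O(\lambda^j)$. Consequently $\mathsf Ju_j$ converges to $w=\mathsf J\mathsf M^\ell v_\infty$ at the same rate, with a constant depending on $\ell$.

Let $n_0=M-2m-4\ge M/2$. By (6), $\Delta$ is the sum of (20) over $i+j=n_0$ minus its sum over $i+j=n_0-1$. Write $\mathsf Ju_j=w+(\mathsf Ju_j-w)$. The terms linear in the errors telescope, and the quadratic terms total $O(n_0\lambda^{n_0})$. Hence

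$$\Delta=4^{-\ell}b_m+O(M\lambda^{M/2}),\qquad b_m=\langle w,\mathsf B(\mathsf{JB})^mw\rangle. \tag{21}$$

*Step 3: growth of $b_m$.* The number $b_m$ is the $m$th moment of the positive operator $\mathsf B^{1/2}\mathsf J\mathsf B^{1/2}$ in the vector $\mathsf B^{1/2}w$. By Jensen's inequality, $(b_m/b_0)^{1/m}$ is nondecreasing when $b_0>0$. It is therefore enough to find $\ell$ and $j$ with $b_0>0$ and $b_j>r^jb_0$.

Write $w=\mathsf J(\mathsf M^\ell-I)u+\mathsf J\mathsf M^\ell(v_\infty-u)$. The second term has $L^2$ norm bounded independently of $\ell$.

Translate $s$ by $\log\ell$. This operation is unitary and commutes with $\mathsf K$. It turns $(\mathsf M^\ell-I)u$ into $\sqrt\ell\,(\mathsf M-I)u$. It turns $\mathsf M$ into $\mathsf M^{1/\ell}$, which tends strongly to $I$ as $\ell\to\infty$.

The Fourier transform of $(\mathsf M-I)u$ is $\Gamma_{\rm E}(-\frac12+it)$, where $\Gamma_{\rm E}$ is Euler's gamma function, and it never vanishes. Let $k(t)$ be the Fourier multiplier of $\mathsf K$. For each fixed $j$,

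$$\lim_{\ell\to\infty}\frac{b_j}\ell=\frac1{2\pi}\int\Big(\frac{1-k(t)^2}4\Big)^{j+1}\,\frac{1-k(t)}2\,\big|\Gamma_{\rm E}(-\tfrac12+it)\big|^2\,dt>0.$$

With $\beta=2\lambda-1<1$, we have $k(t)=\beta\cos\big(t\log\frac{1-p}p\big)$ for the BSC and $k(t)=\beta e^{-2t^2/\sigma^2}$ for AWGN. In both cases $k$ is continuous and $\inf|k|=0$. So the $j$th root of the integral tends to $1/4$.

Choose first $j$ and then $\ell$ large enough that $b_0>0$ and $b_j>r^jb_0$. Then $b_m\ge b_0r^m$ for all $m\ge j$. Equation (21) proves the proposition with $c_1=4^{-\ell}b_0$. ∎
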